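# Fully Dynamic Set Cover on a Fixed Schedule: A Short Proof of Worst-Case Recourse and Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fully dynamic set cover algorithm keeps a near-optimal cover while elements arrive and depart. Bhattacharya, Cen and Panigrahi showed that an $O(f)$- or $O(\log n)$-approximate cover can be maintained deterministically with

- $O(\log n)$ worst-case *recourse*, and
- $O(f\log^3 n)$ worst-case *update time*,

where $n$ bounds the number of live elements and $f$ bounds their frequency. We give a short, self-contained proof of both results, with update time $O(f\log^2 n)$. Each dyadic interval of time runs a static algorithm on a frozen input, stops early, and passes the uncovered elements to its two halves. The schedule does not depend on the updates, and no computation is ever repaired or aborted.

# Part I. Extended Abstract

## 1 Introduction

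In the minimum set cover problem, we must cover a universe with as few sets as possible from a given collection. With $n$ elements, each in at most $f$ sets, the greedy algorithm is an $O(\log n)$-approximation and the primal-dual algorithm is an $f$-approximation. In the *dynamic* problem, each update inserts or deletes one element. An algorithm is judged by three quantities.

- *Approximation ratio:* the size of its cover relative to the current optimum.
- *Recourse:* the number of sets that enter or leave the cover in an update.
- *Update time:* the computation spent on an update.

Bhattacharya, Cen and Panigrahi [BCP26] bounded all three in the **worst case**, in both approximation regimes. Their algorithms rebuild a hierarchy of levels in background threads. A thread must absorb updates while it runs, may be suspended, and may be aborted by another thread. Most of the analysis controls these interactions, which raises a question.

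- **Q:** Can the same guarantees be obtained from static computations that are never disturbed?

We show that they can. The following are Theorems 1.1 and 1.2 of [BCP26], with one logarithmic factor removed from the update time.

**Theorem 1.1.** *An $O(f)$-approximate set cover can be maintained deterministically, under element insertions and deletions, with $O(\log n)$ worst-case recourse and $O(f\log^2 n)$ worst-case update time.*

**Theorem 1.2.** *An $O(\log n)$-approximate set cover can be maintained deterministically, under element insertions and deletions, with $O(\log n)$ worst-case recourse and $O(f\log^2 n)$ worst-case update time.*

The proofs invoke no earlier result on dynamic set cover.

### 1.1 Prior Work

Our contribution is the proof, not the bounds: Table 1 includes stronger ones.

| Approximation | Worst-case update time | Worst-case recourse | Paper |
|---|---|---|---|
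| $(1+\epsilon)f$ | $O(f\log^2 n)$ | trivial | [BHNW21] |
| $(1+\epsilon)f$ or $(1+\epsilon)\ln n$ | $O(f\log n)$ | trivial | [SUZ24] |
| $O(f)$ or $O(\log n)$ | $O(f\log^3 n)$ | $O(\log n)$ | [BCP26] |
| $(2+\epsilon)f$ | $O(f\log n)$ | $O(f)$ | [SU26] |
| $(2+\epsilon)\ln n$ | $O(f\log n)$ | $O(1)$ | [SU26] |
| $O(\log n)$, weighted | $O(f\log n)$ | $O(1)$ | [PS26] |
| $O(\log n)$, weighted | $f\cdot\mathrm{polylog}(fn)$ | $O(\log^2 n)$ | [BCFP26] |
| $O(f)$ or $O(\log n)$ | $O(f\log^2 n)$ | $O(\log n)$ | **this paper** |

*Table 1. Deterministic algorithms, for constant $\epsilon$ and unit costs unless marked.*

**Low Frequency Regime.** The amortized primal-dual algorithm of [BHN19] was deamortized in [BHNW21] and then by Solomon, Uzrad and Zhang [SUZ24]. Independently of [BCP26], Solomon and Uzrad [SU26] gave a black-box transformation that adds worst-case recourse to a dynamic algorithm. Applied to [SUZ24], it proves Theorem 1.2. It also proves Theorem 1.1, by using the greedy version when $f>\log n$. This is the simplest previous route to both theorems that we know. However, it needs the whole of a dynamic algorithm with worst-case update time as its input. Our proof replaces both that algorithm and the transformation.

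**High Frequency Regime.** Gupta et al. [GKKP17] obtained amortized bounds, and [SUZ24] obtained worst-case update time. Recently, Paul and Solomon [PS26] and Bhattacharya, Cen, Farokhnejad and Panigrahi [BCFP26] obtained worst-case recourse for weighted instances. Each of these two papers runs to about seventy pages, and neither gives an $O(f)$-approximation.

**Related Techniques.** Several of our ingredients are known.

- Background rebuilding at power-of-two scales goes back to [BS80, OvL81]. Multi-scale versions appear in [NSW17, PR22].
- Shrinking an instance down a tree of time intervals is the idea of Eppstein's offline algorithm [Epp94].
- Chains of geometrically shrinking residual instances are used for dynamic clustering [BCLP23] and, with deadlines, for diameter [GH26].
- Changing a solution gradually to limit recourse comes from [SS21] and is used in [BCP26, SU26]. The robustness of greedy to deletions is emphasized in [SU26].
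- Raising dual values in geometric steps is standard; see [BHN19].

What we add is a stopping rule under which each static computation is robust on its own, so that a fixed schedule suffices. We also add a rule for displaying the computed sets that serves both regimes.

### 1.2 Organization of the Rest of the Paper

Section 2 fixes notation, Section 3 explains the ideas, and Section 4 discusses limitations. Part II describes the algorithm and proves Theorem 1.2. Part III replaces one static subroutine and proves Theorem 1.1.

## 2 Preliminaries

**The Fully Dynamic Set Cover Problem.** A fixed collection $\mathcal S$ covers a universe $U$. Each element comes with the list of the at most $f$ sets containing it. Each time-step $t\ge1$ inserts or deletes one element. Let $L(t)$ be the set of *live* elements after step $t$. Steps $t\le0$ have no updates, and $L(t)=\emptyset$ for them. Let $\mathrm{OPT}(t)$ be the minimum size of a cover of $L(t)$.

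As in [BCP26], we know a bound $n\ge2$ on $|L(t)|$, and we may use $O(\log n)$ arrays indexed by $\mathcal S$. These arrays are initially zero. We work in the word RAM and put $\ell=\lceil\log_2 n\rceil$. All intervals are sets of integers.

**Replay.** Let $t_1\le t_2$ and $X\subseteq L(t_1)$. To *replay $X$ from $t_1$ to $t_2$* is to apply the updates of steps $t_1+1,\dots,t_2$ to $X$ in order. An insertion adds its element, and a deletion removes its element if present.

**Fact 2.1.** *The result $X'$ satisfies*
$$X'\subseteq L(t_2),\qquad |X'|\le|X|+t_2-t_1,\qquad L(t_2)\setminus X'\subseteq L(t_1)\setminus X.$$

*Proof.* An element involved in one of these updates is in $X'$ exactly when it is in $L(t_2)$. Any other element keeps its membership in both sets. Each update adds at most one element. ∎

**Blocks.** A *block* of *level* $i\in\{0,\dots,\ell\}$ is an interval $I=[a,a+w)$, where $w=2^i$ and $a$ is an integer multiple of $w$. Blocks of level $\ell$ are *roots*. Every other block lies in a unique *parent* block one level higher. Any two blocks are disjoint or nested. The *snapshot time* and the *lifetime* of $I$ are
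$$\sigma_I=a-2w,\qquad \Lambda_I=[a-2w,\ a+2w).$$

**Fact 2.2.** *If $P$ is the parent of $I$, then $2|I|\le\sigma_I-\sigma_P\le3|I|$ and $\Lambda_I\subseteq\Lambda_P$.*

*Proof.* The parent of $[a,a+w)$ starts at some $a'\in\{a-w,a\}$, and $\Lambda_P=[a'-4w,\,a'+4w)$. ∎

## 3 Technical Overview

**A Truncated Greedy Algorithm.** Run greedy on $19w$ elements and stop once at most $8w$ are uncovered. Now let any $4w$ updates occur. Each greedy choice was made among more than $4w$ elements that are still live. So each choice covered more than $4w/\mathrm{OPT}$ elements, where OPT is the *new* optimum. Hence only $O(\mathrm{OPT})$ sets were chosen. This partial cover stays cheap for $4w$ steps without any maintenance.

**Achieving Good Worst-Case Update Time.** A block of length $w$ receives the $16w$ or fewer elements that its parent left uncovered, plus at most $3w$ newer ones. It has $w$ steps to reduce them to $8w$, and it starts early enough to finish ahead of time. The blocks containing the current step then cover all but $O(1)$ live elements.

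**Achieving Good Worst-Case Recourse.** A block reveals its sets at a constant rate, finishing just as its interval begins. It withdraws them at the same rate when its interval ends. Thus visible blocks are close to the present, and all the long ones contain one of three time-steps. The short ones contribute a geometric sum.

**The Low Frequency Regime.** We replace greedy by uniform raising of dual values, with the same stopping rule. More than $8w$ elements then share the largest value, so $4w$ deletions destroy at most half of a block's dual solution.

## 4 Closing Remarks

We have not optimized constants. The argument uses unit costs, because it compares the size of a solution with a number of time-steps. Its recourse is constant per level, and so it does not recover the $O(1)$ total recourse that [SU26, PS26] obtain for $O(\log n)$-approximation. It would be interesting to obtain that bound, or the weighted results, on a fixed schedule.

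# Part II. $O(\log n)$-Competitive Algorithm

## 5 Fully Dynamic $O(\log n)$-Competitive Set Cover Algorithm

Each block $I$ has an *input* $X_I$, a *residual* $R_I$, and a list of sets $S_I$. They are defined from the roots downward and never change once computed.

**Input.** If $I$ is a root, then $X_I=L(\sigma_I)$. If $I$ has parent $P$, then $X_I$ is the result of replaying $R_P$ from $\sigma_P$ to $\sigma_I$.

**Static Subroutine.** The block computes $S_I$ and $R_I$ as follows.

> **Algorithm 1: Truncated greedy for block $I$**
>
> 1. Set $R\gets X_I$ and let $S_I$ be empty.
> 2. While $|R|>8|I|$: choose $s\in\mathcal S$ maximizing $|s\cap R|$, append $s$ to $S_I$, and set $R\gets R\setminus s$.
> 3. Set $R_I\gets R$.

This subroutine clearly has the following property.

> **(★)** $R_I\subseteq X_I$ and $|R_I|\le8|I|$. The list $S_I$ consists of at most $|X_I|$ distinct sets, and it covers $X_I\setminus R_I$.

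**Schedule.** The computation of $X_I$, $S_I$ and $R_I$ is spread evenly over steps $\sigma_I+1,\dots,\sigma_I+|I|$. It ignores the updates made during those steps. A block with $\sigma_I\le0$ has empty input and needs no computation.

**Output.** Let $\mathrm{dist}(t,I)=\min_{u\in I}|t-u|$. The output at step $t$ is the union of two collections.

1. The *visible sets*: for each block $I$, the first $\max\{0,\ |S_I|-19\,\mathrm{dist}(t,I)\}$ sets of $S_I$. A block is *visible* if this number is positive.
2. The *patch*: one arbitrary set for each element of $Y(t)$. Here $Y(t)$ is the result of replaying the residual of the level-0 block $\{t\}$ from $t-2$ to $t$.

By (★) and Fact 2.1, $Y(t)\subseteq L(t)$ and $|Y(t)|\le10$.

## 6 Analysis of the Fully Dynamic $O(\log n)$-Competitive Set Cover Algorithm

Lemmas 6.1–6.5 and 6.7 hold for any subroutine satisfying (★), and we reuse them in Part III. Write
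$$S^+(I)=\bigcup_{J\supseteq I}S_J$$
for the collection of sets chosen by $I$ and its ancestors.

### 6.1 Properties of the Solution

**Lemma 6.1.** *For every block $I$, we have $X_I\subseteq L(\sigma_I)$ and $|X_I|\le19|I|$. Moreover, $|X_I\setminus L(t)|<4|I|$ for all $t\in\Lambda_I$.*

*Proof.* For a root, $X_I=L(\sigma_I)$ has at most $n\le|I|$ elements. Otherwise, induction gives $R_P\subseteq X_P\subseteq L(\sigma_P)$. Facts 2.1 and 2.2 then give $X_I\subseteq L(\sigma_I)$ and $|X_I|\le8|P|+3|I|=19|I|$. Finally, each element of $X_I\setminus L(t)$ was deleted in one of the $t-\sigma_I<4|I|$ steps after the snapshot. ∎

**Lemma 6.2.** *If $I$ is visible at step $t$, then $\mathrm{dist}(t,I)<|I|$. Consequently, $t\in\Lambda_I$, the computation of $I$ has finished, and $I$ is the block of its level containing $t$ or one of that block's two neighbors.*

*Proof.* We have $19\,\mathrm{dist}(t,I)<|S_I|\le|X_I|\le19|I|$. For $I=[a,a+w)$, this gives $a-w<t<a+2w-1$. The computation of $I$ ends at step $a-w$. ∎

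**Lemma 6.3 (Feasibility).** *The output at step $t$ covers $L(t)$.*

*Proof.* We show by induction from the roots that $S^+(I)$ covers $L(\sigma_I)\setminus R_I$. Take $e\in L(\sigma_I)\setminus R_I$. If $e\in X_I$, which always holds for a root, then $S_I$ covers $e$. Otherwise $e\in L(\sigma_P)\setminus R_P$ by Fact 2.1, so $S^+(P)$ covers $e$.

Now let $I=\{t\}$, so that $\sigma_I=t-2$. All of $S^+(I)$ is visible at step $t$. By Fact 2.1, $L(t)\setminus Y(t)\subseteq L(\sigma_I)\setminus R_I$, so $S^+(I)$ covers these elements. The patch covers $Y(t)$. ∎

### 6.2 Analyzing Recourse

**Lemma 6.4.** *The recourse in every step is at most $57(\ell+1)+20$.*

*Proof.* From step $t-1$ to step $t$, the visible prefix of each list changes by at most 19 sets. By Lemma 6.2, it can change only if $\mathrm{dist}(t,I)\le|I|$, which holds for three blocks per level. Replacing the patch changes at most 20 sets. ∎

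### 6.3 Approximation Factor

We first show that it suffices to bound a single chain of nested blocks.

**Lemma 6.5.** *Suppose $|S^+(I)|\le\alpha\cdot\mathrm{OPT}(t)$ for every block $I$ and every $t\in\Lambda_I$. Then the output at every step $t$ has at most $(9\alpha+10)\cdot\mathrm{OPT}(t)$ sets.*

*Proof.* The patch has at most 10 sets and is empty when $L(t)=\emptyset$. So its size is at most $10\cdot\mathrm{OPT}(t)$.

Let $k=\alpha\cdot\mathrm{OPT}(t)$ and $d=\lceil k/19\rceil$. Every visible block $I$ has $t\in\Lambda_I$, and therefore
$$19\,\mathrm{dist}(t,I)<|S_I|\le|S^+(I)|\le k .$$
In particular, $\mathrm{dist}(t,I)<d$. We split the visible blocks by length.

*Case 1: $|I|<d$.* Such a length is a power of two below $k/19$, and all these powers sum to at most $2k/19$. There are at most three visible blocks of each length, and $|S_I|\le19|I|$. So these blocks contribute at most $6k$ sets.

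*Case 2: $|I|\ge d$.* The block meets the open interval $(t-d,t+d)$. It cannot fit inside $(t-d,t)$ or $(t,t+d)$, since each has only $d-1$ integers. So it contains one of $t-d$, $t$ and $t+d$. The visible blocks containing a given step are nested. If $I_0$ is the smallest of them, all their sets lie in $S^+(I_0)$, which has size at most $k$. So these blocks contribute at most $3k$ sets. ∎

**Lemma 6.6.** *With Algorithm 1, $|S^+(I)|\le5(\ell+1)\cdot\mathrm{OPT}(t)$ for every block $I$ and every $t\in\Lambda_I$.*

*Proof.* Fix $J\supseteq I$ and let $w=|J|$. By Fact 2.2, $t\in\Lambda_J$. Whenever $J$ chooses a set, $|R|>8w$. By Lemma 6.1, more than $4w$ elements of $R$ then belong to $L(t)$. Some set in an optimal cover of $L(t)$ therefore contains more than $4w/\mathrm{OPT}(t)$ elements of $R$, and so does the greedy choice. Since $|X_J|\le19w$, we get $|S_J|\le5\cdot\mathrm{OPT}(t)$. Summing over the at most $\ell+1$ blocks $J$ proves the lemma. ∎

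### 6.4 Implementation Details and Update Time

**Lemma 6.7.** *Suppose the subroutine for $I$ takes $O(f|I|\log n)$ time, given $X_I$, the stored results of its ancestors, and $O(1)$ zeroed arrays indexed by $\mathcal S$. Then the worst-case update time is $O(f\log^2 n)$.*

*Proof.* We keep the last $O(n)$ updates in a circular buffer.

*Inputs are ready on time.* The parent $P$ of $I$ finishes at step $\sigma_P+2|I|\le\sigma_I$. By induction, all ancestors of $I$ have finished by then. A root $I$ obtains $L(\sigma_I)$ by replaying the preceding root's input from $\sigma_I-|I|$ to $\sigma_I$. That root finishes at step $\sigma_I$. In either case, the replay handles $O(|I|)$ elements and updates. With a balanced search tree, it takes $O(|I|\log n)$ time.

*Computation.* Block $I$ thus needs $O(f|I|\log n)$ time in total, and we give it $O(f\log n)$ time in each of its $|I|$ scheduled steps. At most one block per level is scheduled in any step, for a total of $O(f\log^2 n)$.

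*Memory.* The results of $I$ are read only during $\Lambda_I$, by Fact 2.2, Lemma 6.2 and the schedule. In the $|I|$ steps after $\Lambda_I$, the block erases what it wrote, at the rate at which it wrote it. So five work areas per level, used cyclically, suffice.

*Output.* For each set, we count its occurrences in the visible prefixes and the patch. The sets with positive count are kept in a doubly linked list. Computing $Y(t)$ takes $O(1)$ time, and by the proof of Lemma 6.4, each step changes $O(\log n)$ counts. ∎

**Proof of Theorem 1.2.** Algorithm 1 has the usual linear-time implementation. Build the incidence lists of the sets meeting $X_I$, and keep these sets in buckets according to $|s\cap R|$. Removing an element moves at most $f$ sets down one bucket, and the index of the highest nonempty bucket never increases. The total time is $O(f|I|)$, so Lemma 6.7 applies. Lemma 6.3 gives feasibility, Lemma 6.4 gives the recourse, and Lemmas 6.5 and 6.6 give the approximation ratio. ∎

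# Part III. $O(f)$-Competitive Algorithm

## 7 Fully Dynamic $O(f)$-Competitive Set Cover Algorithm

We keep the inputs, schedule and output of Section 5, and change only the subroutine. Each block $I$ now also computes dual values $y_I:U\to\mathbb R_{\ge0}$, which vanish outside $X_I$. For $A\subseteq U$, write $y_I(A)=\sum_{e\in A}y_I(e)$. The *load* of a set $s$ at block $I$ is
$$\lambda_I(s)=\sum_{J\supseteq I}y_J(s).$$
The set is *tight* for $I$ if $\lambda_I(s)\ge1$. While $I$ runs, the terms coming from its proper ancestors are already final.

> **Algorithm 2: Truncated primal-dual for block $I$**
>
> Set $R\gets X_I$, $y_I\gets0$ and $\delta\gets2^{-\ell}$, and let $S_I$ be empty. Repeat the following round.
>
> 1. For each $e\in R$ that lies in a tight set: append one such set to $S_I$, unless it is already there, and remove $e$ from $R$.
> 2. If $|R|\le8|I|$, set $R_I\gets R$ and stop.
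> 3. (*Raise.*) Set $y_I(e)\gets\delta$ for all $e\in R$. Then set $\delta\gets2\delta$.

A raise with $\delta=1$ makes every set meeting $R$ tight, so the next round empties $R$. Hence there are at most $\ell+2$ rounds. Each appended set accompanies the removal of an element, so (★) holds.

## 8 Analysis of the Fully Dynamic $O(f)$-Competitive Set Cover Algorithm

### 8.1 Invariants

**Lemma 8.1.** *For every block $I$ and set $s$, we always have $\lambda_I(s)\le2$.*

*Proof.* We use induction from the roots. Initially, $\lambda_I(s)$ equals the parent's final load, or zero for a root. A raise affects only sets that meet $R$, and these have load below 1 because of line 1. The first raise adds at most $|X_I|\,2^{-\ell}\le n\,2^{-\ell}\le1$ to such a load. Each later raise doubles the values on $R$, so it adds at most the current load, which is below 1. ∎

**Lemma 8.2.** *For every block $I$ and every $t\in\Lambda_I$, the final dual values satisfy $y_I(U)\le2\,y_I(L(t))$.*

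*Proof.* If there was no raise, then $y_I=0$. Otherwise, let $\delta^\star$ be the value assigned in the last raise. More than $8|I|$ elements received it, so $y_I(U)>8|I|\,\delta^\star$. No element has a larger value, so Lemma 6.1 gives $y_I(U\setminus L(t))\le4|I|\,\delta^\star<\tfrac12\,y_I(U)$. ∎

### 8.2 Approximation Factor

**Lemma 8.3.** *With Algorithm 2, $|S^+(I)|\le4f\cdot\mathrm{OPT}(t)$ for every block $I$ and every $t\in\Lambda_I$.*

*Proof.* Let $y=\sum_{J\supseteq I}y_J$, so that $y(s)=\lambda_I(s)$. Every $s\in S^+(I)$ is tight for some $J\supseteq I$, and hence $y(s)\ge1$. Let $S^*$ be an optimal cover of $L(t)$. Then
$$|S^+(I)|\ \le\ \sum_{s\in\mathcal S}y(s)\ \le\ f\cdot y(U)\ \le\ 2f\cdot y(L(t))\ \le\ 2f\sum_{s\in S^*}y(s)\ \le\ 4f\cdot\mathrm{OPT}(t).$$
The second inequality is the frequency bound. The third applies Lemma 8.2 to each $J\supseteq I$, which is allowed because $t\in\Lambda_J$. The last is Lemma 8.1. ∎

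### 8.3 Implementation Details and Update Time

**Proof of Theorem 1.1.** Each block $J$ stores the totals $y_J(s)$ in an array indexed by $\mathcal S$. They are multiples of $2^{-\ell}$ in $[0,2]$, so they take $O(\log n)$ bits each. Block $I$ first computes the loads of the $O(f|I|)$ sets meeting $X_I$, by summing the entries of its at most $\ell$ proper ancestors. Each of its at most $\ell+2$ rounds then takes $O(f|I|)$ time. The total is $O(f|I|\log n)$, so Lemma 6.7 gives update time $O(f\log^2 n)$.

Lemma 6.3 gives feasibility and Lemma 6.4 gives recourse $O(\log n)$. By Lemmas 6.5 and 8.3, the approximation ratio is at most $36f+10$. ∎
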